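\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf\Large Type II blow-up and failure of a priori estimates for reaction-diffusion equations with nonlinear convection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.} We consider nonnegative solutions of
$$u_t-\Delta u+a\cdot\nabla(u^q)=u^p$$
with zero Dirichlet data in a smooth bounded domain of $\R^n$, where $n\ge1$, $a\ne0$ and $1<q<p$. If $q<(p+1)/2$ and $p$ is Sobolev subcritical, every blow-up has the rate $(T-t)^{-1/(p-1)}$, and global solutions obey an a priori estimate.

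We show that this threshold for $q$ is sharp. For all $(p+1)/2<q<p$, in every such domain, an open set of initial data produces blow-up at the faster rate $(T-t)^{-1/(p-q)}$, and these solutions blow up only on the boundary. If in addition $q>3/2$, the a priori estimate for global solutions fails as well.

\medskip
\noindent{\bf Keywords.} Blow-up rate; Nonlinear convection; Boundary blow-up; A priori estimates.

\medskip
\noindent{\bf MSC2020.} 35K58, 35B44, 35B45, 35B50.}

\section{Introduction}

This paper deals with the problem
\begin{equation}\label{P}\tag{$P$}
\left\{
\begin{array}{rcll}
u_t-\Delta u+a\cdot\nabla(u^q)&=&u^p&\text{in }\Omega\times(0,T),\\
u&=&0&\text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)&=&u_0\ge0&\text{in }\Omega,
\end{array}
\right.
\end{equation}
where $\Omega$ is a bounded $C^3$ domain in $\R^n$, $n\ge1$, $a\in\R^n\setminus\{0\}$ and $p,q>1$. The maximal existence time is denoted by $T$. The simplest example is the viscous Burgers equation with a source ($n=1$, $q=2$). Our results appear to be new already there, and concern $2<p<3$.

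The convection only moves mass around, but it competes with the reaction at large amplitudes. Under the scaling that preserves $u_t-\Delta u=u^p$, it is negligible when $q<(p+1)/2$ and dominant when $q>(p+1)/2$.
\medskip

Let us recall what is known for $a=0$. If $(n-2)p<n+2$, blow-up is of type I, that is,
\begin{equation}\label{typeI}
\|u(t)\|_\infty\le C(T-t)^{-1/(p-1)},
\end{equation}
and global solutions satisfy the a priori estimate
\begin{equation}\label{AB}
\sup_{t\ge0}\|u(t)\|_\infty\le C(\|u_0\|_\infty),
\end{equation}
with $C$ bounded on bounded sets. These results go back to Giga and Kohn \cite{GK}, for convex domains, and to Giga \cite{G}. Both now follow from Quittner's Liouville theorems \cite{Q1,Q2} and the doubling method of Pol\'a\v cik, Quittner and Souplet \cite{PQS1,PQS2}. Blow-up that violates \eqref{typeI} is called type II. It was discovered by Herrero and Vel\'azquez \cite{HV}, for large supercritical $p$ and $n\ge11$.

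Problem \eqref{P} with $a\neq0$ has been studied since the works \cite{CLS,FL,LPSS}. In a bounded domain, blow-up occurs for some data exactly when $p>q$, see \cite{LPSS,SW}. The Fujita exponent of the Cauchy problem was found in \cite{AE}. We refer to \cite{S} and \cite[Chapter IV]{QS} for surveys and open questions on equations with gradient terms.

For such equations, the rescaling proofs of \eqref{typeI} in \cite{CFQ,PQS2} need the gradient term to vanish in the limit. In \eqref{P} this means $q<(p+1)/2$. To our knowledge, it has remained open whether \eqref{typeI} and \eqref{AB} persist when the convection dominates, and what the rate is if they do not.

We prove that \eqref{typeI} fails throughout the dominant range, and we determine the rate for an open set of data. We also disprove \eqref{AB} when $q>3/2$. Neither phenomenon is related to the Sobolev exponent.

The heuristic picture is the following. At large amplitudes the solution grows along the characteristics of $u_t+a\cdot\nabla(u^q)=u^p$. A characteristic carrying the value $M$ travels a further distance of order $M^{-(p-q)}$ before it blows up. If it meets $\partial\Omega$ earlier, it is absorbed in a thin boundary layer. The solution therefore behaves as if a singularity were located outside $\Omega$, at distance $M^{-(p-q)}$. If this singularity approaches $\partial\Omega$ at finite nonzero speed, then $M\approx(T-t)^{-1/(p-q)}$.

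To control this speed we show that $u_t$ is comparable to $a\cdot\nabla u$. Inequalities of this kind were used by Caffarelli and Friedman \cite{CF} for blow-up surfaces of wave equations, and one of our auxiliary functions is of the type introduced by Friedman and McLeod \cite{FM}. Here the maximum principle cannot be applied to them directly, since the inequalities are false in the boundary layer. We remove a layer whose thickness is determined by the solution, and prove that its influence upstream is exponentially small. The latter step is a viscous form of Kru\v zkov's local $L^1$ estimate \cite{Kr}.
\medskip

Our theorems are stated in Section \ref{main}, and Section \ref{prel} collects the tools. Section \ref{estimates} contains the estimates up to the blow-up time, from which the rate is deduced in Section \ref{rate}. Global solutions are treated in Section \ref{global}, and weak convection in Section \ref{weak}.

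\section{Main Results}\label{main}

Our hypothesis on the exponents is
\begin{equation}\label{H}\tag{$H$}
\frac{p+1}{2}<q<p .
\end{equation}
Initial data are taken in
$$X(\Omega)=\{u_0\in C^3(\overline\Omega):\ u_0\ge0,\ u_0=0\text{ on }\partial\Omega\},$$
with the $C^3$ topology. We fix a point $x_*\in\partial\Omega$ at which $a\cdot x$ attains its maximum over $\overline\Omega$.

\begin{teo}\label{T1}
Assume \eqref{H} and let $\rho>0$. There is a nonempty open subset of $X(\Omega)$ such that, for each $u_0$ in it, the solution of \eqref{P} has $T<\infty$ and satisfies
\begin{equation}\label{rateII}
c\,(T-t)^{-\frac1{p-q}}\le\|u(t)\|_\infty\le C\,(T-t)^{-\frac1{p-q}},\qquad 0\le t<T,
\end{equation}
for some $c,C>0$. Moreover,
\begin{equation}\label{profile}
u(x,t)\le C\,\mathrm{dist}(x,\partial\Omega)^{-\frac1{p-q}}\quad\text{in }\Omega\times(0,T),
\end{equation}
and all blow-up points lie in $\partial\Omega\cap B_\rho(x_*)$.
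\end{teo}

Since $q>1$, the rate \eqref{rateII} is of type II. The second theorem concerns the threshold between decay and blow-up.

\begin{teo}\label{T2}
Assume \eqref{H} and $q>3/2$. There exist $0\le\psi\in C_c^\infty(\Omega)$ and $\alpha^*\in(0,\infty)$ such that the solution $u^\alpha$ of \eqref{P} with $u_0=\alpha\psi$ has the following properties.
\begin{enumerate}
\item If $0\le\alpha<\alpha^*$, it is global and tends to zero uniformly as $t\to\infty$.
\item If $\alpha\ge\alpha^*$, it blows up in finite time.
\item $\sup_{t\ge0}\|u^\alpha(t)\|_\infty\to\infty$ as $\alpha\uparrow\alpha^*$. In particular, \eqref{AB} is false.
\end{enumerate}
\end{teo}

The condition $q>3/2$ follows from \eqref{H} when $p\ge2$. Together with the known estimate for weak convection (Proposition \ref{known}), the two theorems give the following.

\begin{cor}\label{C1}
Let $1<q<p$, $q\ne(p+1)/2$ and $(n-2)p<n+2$. Then all blowing-up solutions of \eqref{P} satisfy \eqref{typeI} if and only if $q<(p+1)/2$. If $p\ge2$, the same condition is necessary and sufficient for \eqref{AB}.
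\end{cor}

\begin{remark}
We do not treat the borderline case $q=(p+1)/2$, nor the validity of \eqref{AB} under \eqref{H} with $q\le3/2$. We also do not claim that every blowing-up solution has the rate \eqref{rateII}.
\end{remark}

\section{Preliminaries}\label{prel}

After a rigid motion we may assume
$$a=|a|e_1,\qquad x_*=0,\qquad \Omega\subset\{x_1<0\}.$$
We write $x=(x_1,x')$ and $u_1=\partial_{x_1}u$. When $n=1$, the variable $x'$ is omitted. We set
$$b(s)=qs^{q-1},\qquad k=p-q+1 .$$

We use the standard local theory, see \cite{LSU,QS}. For $u_0\in X(\Omega)$ there is a unique maximal classical solution. It is continuous in $\overline\Omega\times[0,T)$ and of class $C^{2,1}$ in $\Omega\times[0,T)$. If $u_0\not\equiv0$, it is positive and smooth in $\Omega\times(0,T)$. Solutions depend monotonically and continuously on $u_0$, the time $T$ is lower semicontinuous in $u_0$, and $u$ is unbounded if $T<\infty$.

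All our barriers are strict super- or subsolutions wherever they are positive. Such a barrier cannot have a first interior contact with a positive solution, because the values and the gradients agree at that point. So a strict ordering on the parabolic boundary of a bounded region persists inside it. Supersolutions may equal $+\infty$ on part of that boundary.

The next two lemmas concern nonnegative solutions of
\begin{equation}\label{gen}
u_t+|a|\,\partial_1(u^q)=\eps\Delta u+u^p,\qquad 0<\eps\le1,\quad 1<q<p .
\end{equation}
The first is a version of Kaplan's argument \cite{Ka}. Fix $0\le\phi\in C_c^\infty(B_1)$ with $\int\phi=1$, $|\nabla\phi|\le C\phi^{q/p}$ and $|\Delta\phi|\le C\phi^{1/p}$. A normalized high power of a cutoff function will do.

\begin{lem}\label{kaplan}
There is $C_0=C_0(n,p,q,|a|)$ with the following property. Let $B_h(y)\subset\Omega$ and $Y(t)=\int u(y+hx,t)\phi(x)\,dx$. If $Y(0)\ge C_0\big(h^{-1/(p-q)}+h^{-2/(p-1)}\big)$, then $T\le\frac4{p-1}Y(0)^{1-p}$.
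\end{lem}

\begin{proof}
Integration by parts and the inequalities of Young and Jensen give
$$Y'\ge\tfrac12Y^p-C\big(h^{-p/(p-q)}+h^{-2p/(p-1)}\big).$$
If $C_0$ is large, $Y$ is increasing and $Y'\ge\frac14Y^p$.
\end{proof}

For $N\ge q$, the symbol $J_N$ stands for any one of the functions
\begin{equation}\label{J}
u^k-Nu_1,\qquad u_t-Nu_1,\qquad u_1-Nu_t,\qquad e\cdot\nabla u-Nu_1\quad(|e|=1).
\end{equation}
An inequality for $J_N$ is meant to hold for all of them.

\begin{lem}\label{kato}
Let $u>0$ solve \eqref{gen} with $|a|=1$. Then $w=(J_N)_+$ satisfies, in the sense of distributions,
$$\mathcal Lw:=w_t+\partial_1(b(u)w)-\eps\Delta w-pu^{p-1}w\le0 .$$
\end{lem}

\begin{proof}
The first derivatives of $u$ lie in the kernel of $\mathcal L$. Also
$$\mathcal L(u^k)=(q-1)u^{k+q-2}(qu_1-u^k)-\eps k(k-1)u^{k-2}|\nabla u|^2,$$
which is negative where $u^k>Nu_1$. Hence $\mathcal LJ_N\le0$ on $\{J_N>0\}$, and Kato's inequality applies.
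\end{proof}

\section{Estimates up to the blow-up time}\label{estimates}

We assume \eqref{H}. For large $K$ we replace $u$ by $K^{-1}u(\ell x,K^{1-p}t)$, where $\ell=|a|K^{q-p}$. The new function, still called $u$, solves
\begin{equation}\label{Pe}\tag{$P_\eps$}
u_t+\partial_1(u^q)=\eps\Delta u+u^p\quad\text{in }\Omega_\eps=\ell^{-1}\Omega,\qquad \eps=|a|^{-2}K^{p+1-2q},
\end{equation}
with zero boundary values. By \eqref{H}, both $\eps$ and $\ell$ tend to zero as $K\to\infty$.

Below we fix a radius $R=R(n,p,q)$. For small $\eps$,
$$\Omega_\eps\cap B_{4R}=\{x\in B_{4R}:\ d(x)>0\},\qquad d(x)=\Gamma_\eps(x')-x_1,\qquad\|\Gamma_\eps\|_{C^1}=o(1).$$
In this section constants depend only on $n,p,q$. The parameter $\eps$ is chosen last. The symbol $o(1)$ refers to $\eps\to0$, uniformly in all other variables.

\subsection{The initial data}

Define the decreasing bijection $\Psi$ of $(0,\infty)$ by
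$$\int_{\Psi(\xi)}^\infty\frac{1+b(s)}{s^p}\,ds=2\xi,\qquad\text{so that}\qquad\Psi'=-\frac{2\Psi^p}{1+b(\Psi)} .$$
Then $\Psi(\xi)\sim c\,\xi^{-1/(p-1)}$ as $\xi\to\infty$. Since $s^{p-1}\le(1+b(s))^2$ by \eqref{H}, we have
\begin{equation}\label{Psi}
|\Psi'|+|\Psi''|\le C\Psi^p .
\end{equation}
Fix $L$ with $b(\Psi(L))\le1/2$. In particular $\Psi(L)<1$. Set
$$\xi(x)=L+\sqrt{1+|x'|^2}-x_1,\qquad V(x)=\Psi(\xi(x)+1),\qquad Z=\{x\in\overline B_{3R}:\ d(x)\ge\eps\}.$$

\begin{defi}
We call $u_0\in X(\Omega_\eps)$ admissible if $u_0<\Psi(\xi)$ in $\overline{\Omega}_\eps$ and $\|u_0-V\|_{C^3(Z)}<\eps$.
\end{defi}

The admissible data form an open set. It contains $\chi V$, where $\chi\in C_c^\infty(\Omega_\eps)$ is a cutoff function equal to one near $Z$. From now on $u_0$ is admissible.

On $B_h(-2he_1)$ we have $V\ge ch^{-1/(p-1)}$ for $h\ge1$. So Lemma \ref{kaplan} applies in this ball for a large fixed $h$, provided $R\ge h$ and $\eps$ is small. It gives
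$$T<T_0,$$
with a constant $T_0\ge1$ that does not depend on $R$. We now fix
$$\Lambda=b(2)+3,\qquad R=h+\Lambda T_0+3(T_0+3).$$

On $\{x_1\le0\}$ we have $V_1>0$ and $V^p-b(V)V_1\ge V^p/3$. Hence at $t=0$ the functions $u$, $u_1$, $u_t$ are bounded below on $Z$ by a positive constant, and $u_t$, $\nabla u$ are bounded there. So there are $c_0\in(0,1)$ and $N_0\ge q$ such that
\begin{equation}\label{init}
u\ge c_0\quad\text{and}\quad J_{N_0}\le0\qquad\text{on }Z\times\{0\}.
\end{equation}

\begin{lem}\label{outer}
If $u(x,t)\ge1$, then $t>1$ and $|x|<T_0$.
\end{lem}

\begin{proof}
In $\{\xi(x)>t\}$, the function $\bar u=\Psi(\xi(x)-t)$ satisfies $\bar u_t+b(\bar u)\bar u_1=2\bar u^p$. By \eqref{Psi}, $|\Delta\bar u|\le C\bar u^p$. So $\bar u$ is a strict supersolution, and $u<\bar u$ there. Since $\xi(x)\ge L+\max\{1,|x|\}$ for $x_1\le0$, we get $u<\Psi(L)<1$ whenever $t\le\max\{1,|x|\}$.
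\end{proof}

\subsection{Removing the boundary layer}

We write $z=(x,t)$ and $|z|=|x|+|t|$, and set
$$\eta=\eps^{1/4},\qquad m(z)=\max\{u(z),1\},\qquad\delta(m)=\sqrt\eps\,m^{-(p-1)/2}.$$
At amplitude $m$, the length $\delta(m)$ is the geometric mean of the viscous length $\eps m^{1-q}$ and the reaction length $m^{-(p-q)}$. By \eqref{H},
\begin{equation}\label{delta}
\delta(m)\le\eta^2m^{-(p-q)}\quad\text{for }m\ge1 .
\end{equation}

For $0\le\tau<T$ define the positive $\eta$-Lipschitz function
$$\lambda(z)=\lambda_\tau(z)=\min\big\{\delta(m(\zeta))+\eta|z-\zeta|\ :\ \zeta\in\overline{\Omega}_\eps\times[0,\tau]\big\},$$
and define $\mu(z)$ by $\delta(\mu(z))=\lambda(z)$. On $\overline{\Omega}_\eps\times[0,\tau]$ we have $\lambda\le\delta(m)\le\sqrt\eps$ and $\mu\ge m$. If $\mu(z)>1$, a minimizer $\zeta$ satisfies $u(\zeta)>1$ and $|z-\zeta|\le\eta$. Hence, by Lemma \ref{outer},
\begin{equation}\label{mu1}
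\mu(x,t)>1\quad\Longrightarrow\quad t\ge1/2\ \text{ and }\ |x|\le T_0+1 .
\end{equation}

We work in the shrinking region
$$D=\{(x,t):\ 0\le t\le T_0,\quad 0\le-x_1\le R-\Lambda t,\quad x_1+2|x'|\le R-\Lambda t\}.$$
It lies in $B_{2R}\times[0,T_0]$, and contains all points with $x_1\le0$, $|x|\le T_0+3$, $0\le t\le T_0$. Let
$$G_\tau=\{(x,t)\in D:\ t\le\tau,\ d(x)\ge\lambda_\tau(x,t)\},$$
a compact subset of $\Omega_\eps\times[0,\tau]$. The Lipschitz constants of $\Gamma_\eps$ and $\lambda$ are $o(1)$. Therefore, for each fixed $C$ and small $\eps$,
\begin{equation}\label{cone}
d-\lambda\ \text{ increases in each direction }(y,s)\ne0\text{ with }|y|+|s|\le-Cy_1 .
\end{equation}

Put $N(t)=N_0+1+t$ and $\bar N=N(T_0)$. The goal of this section is the following.

\begin{prop}\label{key}
If $\eps$ is small, then for every $\tau\in[0,T)$,
\begin{equation}\label{M}\tag{$M_\tau$}
J_{N(t)}(x,t)\le0\quad\text{for all }(x,t)\in G_\tau .
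\end{equation}
\end{prop}

Note that \eqref{M} implies
\begin{equation}\label{cons}
u_1\ge u^k/\bar N,\qquad u^k/\bar N^2\le u_t\le\bar Nu_1,\qquad|\nabla u|\le\bar Nu_1\qquad\text{in }G_\tau .
\end{equation}
We will assume \eqref{M} and prove that it then holds strictly.

\subsection{Estimates from above}

The following Harnack type inequality reaches into the boundary layer, and forward in time.

\begin{lem}\label{harnack}
Assume \eqref{M}. Let $z_0\in G_\tau$, $m_0=m(z_0)$ and $r=\eta\,m_0^{-(p-q)}$. Then $u(z)\le2m_0$ for all $z\in\Omega_\eps\times[0,\tau]$ with $|z-z_0|\le r$.
\end{lem}

\begin{proof}
By Lemma \ref{outer} we may assume $t_0\ge1/2$ and $|x_0|\le T_0+1$. The function $U(y,s)=u(x_0+ry,t_0+rs)/m_0$ solves
\begin{equation}\label{U1}
m_0^{1-q}U_s+b(U)U_1=\eta^3m_0^{p+1-2q}\Delta U+\eta\,U^p .
\end{equation}
Fix $A\ge2$ with $\bar N(\sqrt{A+5}+1)\le A$. Let
$$\omega=4-y_1-|y'|^2+s/2,\qquad E=\{\omega>0,\ y_1>-A,\ s\le1,\ t_0+rs\le\tau\}.$$
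In $E$ we have $y_1<5$, $|y'|^2<A+5$, $s>-2A-8$ and $\omega<A+5$. Since $r\le\eta$, the corresponding points satisfy $t>0$ and $|x|\le T_0+3$.

Consider a point of the face $\overline E\cap\{y_1=-A\}$. By \eqref{cone}, the segment from $z_0$ to this point lies in $G_\tau$. By \eqref{cons}, along the segment
$$-Au_1+y'\cdot\nabla_{x'}u+su_t\le\big(-A+\bar N|y'|+\bar N\big)u_1\le0 .$$
Thus $U\le1$ on the face.

Let $\gamma=1/(p-q)$ and $W=1+\omega^{-\gamma}$. Since $\gamma q+1=\gamma p$,
$$m_0^{1-q}W_s+b(W)W_1\ge\gamma\,\omega^{-\gamma-1}\big(qW^{q-1}-\tfrac12\big)\ge\tfrac\gamma2\,\omega^{-\gamma p}.$$
By \eqref{H} we have $\gamma+2\le\gamma p$, so $|\Delta W|+W^p\le C\omega^{-\gamma p}$ in $E$. Hence $W$ is a strict supersolution of \eqref{U1} for small $\eps$. It exceeds $U$ on the face and on the rescaled boundary of $\Omega_\eps$, and it is infinite where $\omega=0$. So $U<W$ in $E$. Finally, $W\le2$ when $|y|+|s|\le1$.
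\end{proof}

\subsection{Estimates from below}

\begin{lem}\label{low1}
Assume \eqref{M}. Then $u\ge\kappa\mu$ in $G_\tau$, where $\kappa=c_0/2$.
\end{lem}

\begin{proof}
Let $z_0\in G_\tau$. Lemma \ref{harnack} and \eqref{delta} give $\lambda(z_0)\ge\min\{\delta(2m_0),\eta r\}=\delta(2m_0)$. That is, $\mu(z_0)\le2m_0$.

If $d(x_0)<\sqrt\eps$, move from $z_0$ in the direction $-e_1$ until $d=\sqrt\eps$. Then, in either case, move back in time to $t=0$. This path stays in $G_\tau$, and $u$ does not increase along it by \eqref{cons}. So $u(z_0)\ge c_0$ by \eqref{init}, and hence $u(z_0)\ge c_0m_0$.
\end{proof}

We next carry this bound a little way into the removed layer. Fix $z_0=(x_0,t_0)\in G_\tau$ and set
$$\lambda_0=\lambda(z_0),\qquad\mu_0=\mu(z_0),\qquad\theta=\lambda_0\mu_0^{1-q},\qquad\sigma=\sqrt\eps\,\mu_0^{-(2q-p-1)/2}.$$
Then $\theta\le\lambda_0$ and $\sigma\le\sqrt\eps$. Because $2q-p-1>0$,
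\begin{equation}\label{poly}
\mu_0+\lambda_0^{-1}+\theta^{-1}\le\sigma^{-C}.
\end{equation}
From now on $U(y,s)=u(x_0+\lambda_0y,\,t_0+\theta s)/\mu_0$, considered for $-t_0/\theta\le s\le0$. It solves
\begin{equation}\label{U2}
U_s+\partial_1(U^q)=\sigma(\Delta U+U^p).
\end{equation}
On any fixed bounded set of points $(y,s)$,
\begin{equation}\label{geom}
\frac\lambda{\lambda_0}=1+o(1),\qquad\frac d{\lambda_0}=\frac{d(x_0)}{\lambda_0}-y_1+o(1)\ge1-y_1+o(1),\qquad U\le\frac\mu{\mu_0}\le2 .
\end{equation}
In particular, its points with $y_1\le0.9$ lie over $\Omega_\eps$. If the set reaches the initial time, then $\mu_0=1$ and $\lambda_0=\sqrt\eps$ by \eqref{mu1}, so those points lie over $Z$. Let
$$Q=\{-b(2)-1<y_1<\tfrac12,\ |y'|<1\},\qquad s_0=\min\{1,t_0/\theta\}.$$

\begin{lem}\label{low2}
Assume \eqref{M} and $d(x_0)\le2\lambda_0$. Then $U\ge\kappa/2$ in $Q\times[-s_0,0]$.
\end{lem}

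\begin{proof}
Let $A=b(2)+40$ and $\beta=\min\{\frac14,\frac{b(\kappa/8)}{4A}\}$. Define
$$\omega=\frac34+\frac{\beta s}4-y_1-\frac{|y'|^2}8,\qquad\Theta=\tanh\frac{\beta\omega}\sigma,\qquad W=\frac\kappa4(1+2\Theta),$$
in the region $E=\{\omega>-\frac1{10},\ y_1>-A,\ -t_0/\theta<s\le0\}$. This region lies in a fixed bounded set. In it, $y_1<0.9$, $|y'|\le A/2$ and $1\le|\nabla\omega|^2\le A$.

Where $W>0$ we compute
$$W_s+b(W)W_1-\sigma\Delta W=\frac{dW}{d\omega}\Big[\frac\beta4-b(W)+\frac{\sigma(n-1)}4+2\beta\,\Theta\,|\nabla\omega|^2\Big].$$
If $\Theta\le-1/4$, the bracket is at most $-\beta/4+n\sigma$. Otherwise $W\ge\kappa/8$, and the bracket is at most $\beta/4+2\beta A-b(\kappa/8)+n\sigma$. Both bounds are negative for small $\eps$, so $W$ is a strict subsolution of \eqref{U2}.

We check the parabolic boundary of $E$. Where $\omega=-1/10$ we have $W<0$. The face $y_1=-A$ lies in $D$, because $x_1=o(1)$ and $y_1+2|y'|\le0$ there. So it lies in $G_\tau$ by \eqref{geom}, and Lemma \ref{low1} gives $U\ge\kappa-o(1)>3\kappa/4>W$ on it. If $E$ reaches the initial time, then $U\ge c_0>W$ there.

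Hence $U>W$ in $E$. In $Q\times[-s_0,0]$ we have $\omega\ge1/16$, and so $W\ge\kappa/2$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

\begin{lem}\label{strict}
If \eqref{M} holds, then $J_{N(t_0)}(z_0)<0$ for every $z_0\in G_\tau$.
\end{lem}

\begin{proof}
We keep the variables $(y,s)$ of \eqref{U2}. Set $b_+=b(2)$. Set $b_-=b(\kappa/2)$ if $d(x_0)\le2\lambda_0$, and $b_-=0$ otherwise. By \eqref{geom} and Lemma \ref{low2},
$$b_-\le b(U)\le b_+\quad\text{in }Q\times[-s_0,0].$$
For $s\le0$ let $I(s)=\{y:\ b_+s\le y_1\le b_-s,\ y'=0\}$, and let $r_0=\frac14\min\{1,b(\kappa/2)\}$.

Put $N'=N(t_0-\theta)$ if $s_0=1$, and $N'=N_0$ if $s_0<1$. In both cases $N(t_0)-N'\ge\theta$. Let $w=(J_{N'})_+$, regarded as a function of $(y,s)$.

\smallskip
\emph{Step 1: $w(\cdot,-s_0)=0$ within distance $r_0$ of $I(-s_0)$.}
If $s_0<1$, this follows from \eqref{init}. If $s_0=1$, it suffices to check that the points in question belong to $G_\tau$.

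They satisfy $y_1\le r_0-b_-$. In both cases of the definition of $b_-$, \eqref{geom} then gives $d>\lambda$. They lie in $D$ if $\mu_0>1$, by \eqref{mu1}. If $\mu_0=1$, then $\theta=\lambda_0$. Relative to $z_0$, the quantities $-x_1$ and $x_1+2|x'|$ have then increased by at most $\Lambda\theta$, while $R-\Lambda t$ has increased by exactly $\Lambda\theta$. So the points again lie in $D$.

\smallskip
\emph{Step 2: a crude bound.}
In the variables $(y,s)/\sigma$, equation \eqref{U2} becomes $U_s+b(U)U_1=\Delta U+\sigma^2U^p$, with $0\le U\le2$. We apply the interior $L^r$ and Schauder estimates in unit cylinders. They hold up to the initial time, since $u_0$ is bounded in $C^3(Z)$. Together with \eqref{poly}, they give $\vartheta\in(0,1)$ such that
\begin{equation}\label{crude}
\|w(\cdot,s)\|_{C^{\vartheta}(Q)}\le\sigma^{-C},\qquad-s_0\le s\le0 .
\end{equation}

\emph{Step 3: exponential smallness.}
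By Lemma \ref{kato},
\begin{equation}\label{wsub}
w_s+\partial_1(b(U)w)-\sigma\Delta w\le\sigma pU^{p-1}w\le w .
\end{equation}
Consider the weight
$$\Phi=e^{-g/\sqrt\sigma},\qquad g(y,s)=(y_1-b_-s)_+^3+(b_+s-y_1)_+^3+|y'|^2 .$$
In $Q\times[-s_0,0]$ we have
$$g_s+b(U)g_1=3(y_1-b_-s)_+^2\,(b(U)-b_-)+3(b_+s-y_1)_+^2\,(b_+-b(U))\ge0 .$$
Therefore $\Phi_s+b(U)\Phi_1\le0$. Also $\sigma(|\nabla\Phi|+|\Delta\Phi|)\le C\Phi$, and $g\ge c$ wherever $\mathrm{dist}(y,I(s))\ge r_0$.

Take $0\le\chi\in C_c^\infty(Q)$ equal to one within distance $1/4$ of $[-b_+,0]\times\{0\}$. Then $g\ge c$ on the support of $\nabla\chi$. Testing \eqref{wsub} with $\chi\Phi$ and using \eqref{crude}, we find
$$\frac{d}{ds}\int w\chi\Phi\le C\int w\chi\Phi+\sigma^{-C}e^{-c/\sqrt\sigma}.$$
By Step 1, the integral is at most $\sigma^{-C}e^{-c/\sqrt\sigma}$ at $s=-s_0$. Since $\Phi(y,0)\ge1/2$ for $|y|<\sigma$, Gronwall's inequality yields
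$$\int_{|y|<\sigma}w(y,0)\,dy\le\sigma^{-C}e^{-c/\sqrt\sigma}.$$
Averaging over the ball of radius $e^{-c/(2n\sqrt\sigma)}$ and using \eqref{crude} again, we obtain $w(0,0)\le e^{-c'/\sqrt\sigma}$ for some $c'>0$.

\smallskip
\emph{Step 4: conclusion.}
At $z_0$, both $u_1$ and $u_t$ are at least $\kappa^k/\bar N^2$, by \eqref{cons} and Lemma \ref{low1}. Hence, by \eqref{poly},
$$J_{N(t_0)}(z_0)\le J_{N'}(z_0)-\theta\,\kappa^k/\bar N^2\le e^{-c'/\sqrt\sigma}-c\,\sigma^{C}.$$
Since $\sigma\le\sqrt\eps$, this is negative for small $\eps$, uniformly in $\tau$ and $z_0$.
\end{proof}

We finish by a continuity argument. The function $\lambda_\tau$ is nonincreasing in $\tau$, and continuous in $\tau$ uniformly in $z$. So the sets $G_\tau$ increase, and the $\tau$ for which \eqref{M} holds form an interval. This interval contains $0$, by \eqref{init}.

Suppose its right endpoint $\tau^*$ is smaller than $T$. If $\tau^*>0$, the points with $t<\tau^*$ and $d>\lambda_{\tau^*}$ are dense in $G_{\tau^*}$, by \eqref{cone}. Each of them belongs to $G_\tau$ for some $\tau<\tau^*$. So $(M_{\tau^*})$ holds in all cases.

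There are $\tau_j\downarrow\tau^*$ and points of $G_{\tau_j}$ at which one of the functions $J_{N(t)}$ is positive. A limit point of these lies in $G_{\tau^*}$ and contradicts Lemma \ref{strict}. Proposition \ref{key} is proved. \qed

\section{The blow-up rate}\label{rate}

Here we prove Theorem \ref{T1}. We fix a small $\eps$, with $\ell T_0<\rho$, and take an admissible $u_0$. We already know that $T<T_0$ and that $u<1$ for $|x|\ge T_0$. It remains to prove \eqref{rateII} and \eqref{profile} for \eqref{Pe}, with constants that may depend on $\eps$.

Let $M(t)=\|u(t)\|_\infty$. Since $\lambda\le\delta(m)\le\delta(u)$, Proposition \ref{key} shows that, for $|x|\le T_0+3$,
\begin{equation}\label{star}
d(x)\ge\delta(u(x,t))\quad\Longrightarrow\quad u_1\ge u^k/\bar N\ \text{ and }\ u_t\ge u^k/\bar N^2\ \text{ at }(x,t).
\end{equation}
Recall that $k-1=p-q$.

\medskip
\noindent\emph{The upper bound in \eqref{rateII}.}
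Let $M=M(t)=u(y,t)>1$, so that $|y|<T_0$. Set
$$c_1=2^{-2/(p-1)}\kappa,\qquad A=2c_1^{-(p-1)/2},\qquad x=y-A\,\delta(M)e_1 .$$
For small $\eps$ we have $\lambda_t(x,t)\le(1+\eta A)\delta(M)\le2\delta(M)\le d(x)$. Thus $(x,t)\in G_t$, and Lemma \ref{low1} gives $u(x,t)\ge c_1M$.

Moreover $d(x)\ge A\delta(M)=2\delta(c_1M)$. By \eqref{star} and continuity, $u(x,\cdot)$ is increasing on $[t,T)$ and satisfies $u_t\ge u^k/\bar N^2$ there. Integrating,
$$T-t\le\frac{\bar N^2}{p-q}\,(c_1M(t))^{-(p-q)} .$$

\noindent\emph{The lower bound in \eqref{rateII}.}
Let $\bar M=\max\{M(t),1\}$, and let $\tau\in(t,T)$ satisfy $\tau-t\le\frac\eta2\bar M^{-(p-q)}$. We claim that $M(\tau)\le2\bar M$.

We may assume $M(\tau)=u(y,\tau)>1$, so that $|y|<T_0$. Let $l\in[0,\sqrt\eps]$ be the least number such that $z=(y-le_1,t)\in G_\tau$. Either $l=0$, or $l\le d(y-le_1)=\lambda_\tau(z)$. By \eqref{delta},
$$l\le\delta(m(z))\le\tfrac\eta2\,m(z)^{-(p-q)} .$$
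Since $m(z)\le\bar M$, it follows that $|(y,\tau)-z|\le\eta\,m(z)^{-(p-q)}$. Lemma \ref{harnack} now proves the claim.

As $u$ is unbounded, we conclude that $T-t\ge\frac\eta2\bar M^{-(p-q)}$. This is the desired bound for $t$ near $T$. It extends to $[0,T)$ because $M$ is continuous and positive.

\medskip
\noindent\emph{The bound \eqref{profile}.}
We may assume $u(x,t)>1$, so that $|x|<T_0$. If $d(x)<2\delta(u(x,t))$, then $u(x,t)\le Cd(x)^{-1/(p-q)}$ by \eqref{delta}. Otherwise, \eqref{star} and continuity give $u_1\ge u^k/\bar N$ on the segment from $x$ to $x+\frac12d(x)e_1$. Integration along it gives the same bound. Since $d(x)\ge\mathrm{dist}(x,\partial\Omega_\eps)$, this proves \eqref{profile}. In particular there are no interior blow-up points.

Undoing the scaling, we obtain Theorem \ref{T1}. \qed

\section{Failure of a priori estimates for global solutions}\label{global}

We return to the original variables and prove Theorem \ref{T2}. The key fact is that a solution starting near $x_*$ either blows up almost at once or decays, whatever its initial size.

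\begin{prop}\label{dich}
Assume \eqref{H} and $q>3/2$. There is $\rho>0$ such that, if $u_0\in X(\Omega)$ has compact support in $\Omega\cap\{x_1>-\rho\}$ and $T>4\rho^2$, then $T=\infty$ and $\|u(t)\|_\infty\to0$.
\end{prop}

\begin{proof}
In this proof constants do not depend on $\rho$ or $u_0$.

\smallskip
\emph{Step 1: a supersolution whose pole leaves $\Omega$.}
Let $\beta=\frac1{2(q-1)}$. The hypotheses give $\beta<1$ and $\nu:=1-\beta(p-1)>0$. In the region $\zeta>0$ define
$$W=t^{-\beta}F(\zeta),\qquad F(\zeta)=A\,\zeta^{-2\beta}e^{-\zeta^2/8},\qquad\zeta=1-\frac{x_1+\rho}{\sqrt t}.$$
With $P=-F'/F=2\beta/\zeta+\zeta/4$, we compute
$$\frac tW\big(W_t-\Delta W+|a|\,\partial_1(W^q)-W^p\big)=S(\zeta)+|a|qF^{q-1}P-t^\nu F^{p-1},$$
where $S=-\beta+\frac12(\zeta-1)P-P^2+P'$.

As $\zeta\to\infty$ we have $S\sim\zeta^2/16$. So $S\ge2$ on $[\zeta_1,\infty)$ for some $\zeta_1\ge1$. On $(0,\zeta_1]$ we have $|S|\le C\zeta^{-2}$ and $F^{q-1}P\ge cA^{q-1}\zeta^{-2}$. Hence we can fix $A$ so that
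$$S+|a|qF^{q-1}P\ge1+\zeta^{-2}\quad\text{for all }\zeta>0 .$$
Since $2\beta(p-1)<2$, we also have $F^{p-1}\le A^{p-1}(1+\zeta^{-2})$. Thus $W$ is a strict supersolution for $0<t\le2t_*$, where $t_*>0$ does not depend on $\rho$.

For small $t'>0$, the datum $u_0$ vanishes wherever $W(\cdot,t')$ is defined. We compare $u$ with $W(\cdot,t+t')$ and let $t'\to0$. This gives $u\le W$ in $\{\zeta>0,\ t\le t_*,\ t<T\}$.

Let $t_1=4\rho^2\le t_*/2$. For $t\ge t_1$ we have $\zeta\ge1/2$ in all of $\Omega$. Since $T>t_1$, it follows that $T>t_*$ and
\begin{equation}\label{univ}
u(x,t_1)\le C\rho^{-2\beta}e^{-x_1^2/(32\rho^2)},\qquad\|u(t)\|_\infty\le Ct^{-\beta}\quad\text{for }t_1\le t\le t_* .
\end{equation}

\emph{Step 2: smallness at time $t_*$.}
Let $Y(t)=\int_\Omega|x_1|\,u\,dx$. Recall that $|x_1|=-x_1$ in $\Omega$. The outer normal derivative of $u$ is nonpositive, so on $[t_1,t_*]$
$$Y'\le-|a|\int_\Omega u^q+\int_\Omega|x_1|\,u^p\le Ct^{\nu-1}Y .$$
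By \eqref{univ}, $Y(t_*)\le CY(t_1)\le C\rho^{2-2\beta}$. Also $u\le C$ on $[t_*/2,t_*]$, so $\|\nabla u(t_*)\|_\infty\le C$ by parabolic estimates. Since $\beta<1$, the Arzel\`a--Ascoli theorem shows that $\|u(t_*)\|_\infty\to0$ as $\rho\to0$, uniformly in $u_0$.

\smallskip
\emph{Step 3: decay.}
Let $\omega=\pi/(3\,\mathrm{diam}\,\Omega)$, and fix $c_2>0$ with $c_2^{p-1}<\omega^2/2$. In $\Omega$ the function $\cos(\omega x_1)$ is at least $1/2$ and increases with $x_1$. So $c_2e^{-\omega^2(t-t_*)/2}\cos(\omega x_1)$ is a strict supersolution for $t\ge t_*$. For small $\rho$ it lies above $u$ at $t=t_*$, and therefore at all later times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $\rho$ from Proposition \ref{dich}, and a nonzero $0\le\psi\in C_c^\infty(\Omega\cap\{x_1>-\rho\})$. Consider the set of $\alpha\ge0$ for which $T(\alpha\psi)>4\rho^2$. It contains $0$, and it is an interval by comparison. It is open in $[0,\infty)$ by the semicontinuity of $T$, and bounded by Lemma \ref{kaplan}. So it equals $[0,\alpha^*)$ for some $\alpha^*\in(0,\infty)$. Together with Proposition \ref{dich}, this gives items 1 and 2.

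The supremum in item 3 is nondecreasing in $\alpha$. If it stayed bounded, $u^{\alpha^*}$ would be bounded by continuous dependence, contrary to item 2.
\end{proof}

\section{A complement on weak convection}\label{weak}

The next statement is not new. It is the argument of \cite{PQS2} combined with Quittner's Liouville theorems \cite{Q1,Q2}. These assert that, for $p>1$ and $(n-2)p<n+2$, the equation $v_t-\Delta v=v^p$ has no nontrivial bounded nonnegative classical solution in $\R^n\times\R$, nor in $\R^n_+\times\R$ with zero boundary values. We recall the proof because it completes that of Corollary \ref{C1}.

\begin{prop}\label{known}
Let $1<q<(p+1)/2$ and $(n-2)p<n+2$. There is $C$, independent of $u$, such that every solution of \eqref{P} satisfies
$$\|u(t)\|_\infty^{p-1}\le C\big(1+t^{-1}+(T-t)^{-1}\big).$$
\end{prop}

\begin{proof}
Suppose not. The doubling lemma \cite[Lemma 5.1]{PQS1} then gives solutions $u^j$ and times $t_j$ such that $K_j=\|u^j(t_j)\|_\infty\to\infty$ and $\|u^j(t)\|_\infty^{p-1}\le2K_j^{p-1}$ for $|t-t_j|\le jK_j^{1-p}$. Let $x_j$ be a maximum point of $u^j(t_j)$, and set
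$$v^j(y,s)=K_j^{-1}u^j\big(x_j+K_j^{(1-p)/2}y,\ t_j+K_j^{1-p}s\big).$$
This function solves the equation with $a$ replaced by $K_j^{q-(p+1)/2}a$, which tends to zero. By parabolic estimates, a subsequence converges to a bounded nonnegative solution of one of the two limit problems above, with $v(0,0)=1$. This is a contradiction.
\end{proof}

The proposition gives \eqref{typeI}. Combined with the comparison with $y'=y^p$ for small times, it also gives \eqref{AB}. Corollary \ref{C1} now follows from Theorems \ref{T1} and \ref{T2}.

\begin{thebibliography}{99}\small

\bibitem{AE} J. Aguirre, M. Escobedo, On the blow-up of solutions of a convective reaction diffusion equation, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 123 (1993), 433--460.

\bibitem{CF} L. Caffarelli, A. Friedman, The blow-up boundary for nonlinear wave equations, \emph{Trans. Amer. Math. Soc.} 297 (1986), 223--241.

\bibitem{CLS} T.-F. Chen, H. A. Levine, P. E. Sacks, Analysis of a convective reaction-diffusion equation, \emph{Nonlinear Anal.} 12 (1988), 1349--1370.

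\bibitem{CFQ} M. Chleb\'ik, M. Fila, P. Quittner, Blow-up of positive solutions of a semilinear parabolic equation with a gradient term, \emph{Dyn. Contin. Discrete Impuls. Syst. Ser. A} 10 (2003), 525--537.

\bibitem{FL} A. Friedman, A. A. Lacey, Blowup of solutions of semilinear parabolic equations, \emph{J. Math. Anal. Appl.} 132 (1988), 171--186.

\bibitem{FM} A. Friedman, B. McLeod, Blow-up of positive solutions of semilinear heat equations, \emph{Indiana Univ. Math. J.} 34 (1985), 425--447.

\bibitem{G} Y. Giga, A bound for global solutions of semilinear heat equations, \emph{Comm. Math. Phys.} 103 (1986), 415--421.

\bibitem{GK} Y. Giga, R. V. Kohn, Characterizing blowup using similarity variables, \emph{Indiana Univ. Math. J.} 36 (1987), 1--40.

\bibitem{HV} M. A. Herrero, J. J. L. Vel\'azquez, Explosion de solutions d'\'equations paraboliques semilin\'eaires supercritiques, \emph{C. R. Acad. Sci. Paris S\'er. I} 319 (1994), 141--145.

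\bibitem{Ka} S. Kaplan, On the growth of solutions of quasi-linear parabolic equations, \emph{Comm. Pure Appl. Math.} 16 (1963), 305--330.

\bibitem{Kr} S. N. Kru\v zkov, First order quasilinear equations in several independent variables, \emph{Math. USSR-Sb.} 10 (1970), 217--243.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LPSS} H. A. Levine, L. E. Payne, P. E. Sacks, B. Straughan, Analysis of a convective reaction-diffusion equation II, \emph{SIAM J. Math. Anal.} 20 (1989), 133--147.

\bibitem{PQS1} P. Pol\'a\v cik, P. Quittner, Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, \emph{Duke Math. J.} 139 (2007), 555--579.

\bibitem{PQS2} P. Pol\'a\v cik, P. Quittner, Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, II, \emph{Indiana Univ. Math. J.} 56 (2007), 879--908.

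\bibitem{Q1} P. Quittner, Optimal Liouville theorems for superlinear parabolic problems, \emph{Duke Math. J.} 170 (2021), 1113--1136.

\bibitem{Q2} P. Quittner, Liouville theorems for parabolic systems with homogeneous nonlinearities and gradient structure, \emph{Partial Differ. Equ. Appl.} 3 (2022).

\bibitem{QS} P. Quittner, Ph. Souplet, \emph{Superlinear Parabolic Problems}, 2nd ed., Birkh\"auser, 2019.

\bibitem{S} Ph. Souplet, Recent results and open problems on parabolic equations with gradient nonlinearities, \emph{Electron. J. Differential Equations} 2001, No. 20, 1--19.

\bibitem{SW} Ph. Souplet, F. B. Weissler, Self-similar subsolutions and blowup for nonlinear parabolic equations, \emph{J. Math. Anal. Appl.} 212 (1997), 60--74.

\end{thebibliography}

\end{document}
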